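# Exact tunneling condition for long-range kinks in heterogeneous and disordered media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kinks with power-law tails in a heterogeneous external field. The known condition for their tunneling is of first order in the field. We replace it with a necessary and sufficient condition, proved from the full field equation for any positive damping. The field must stay below a fixed amplitude, but the medium may be infinite. For wide barriers we find the threshold in closed form. Its weak-field limit is the first-order condition, which in general is neither necessary nor sufficient. We also derive the equation of motion of the undamped kink and a sharp condition for propagation through disorder.

## I. Introduction

There are two known ways to make impurities transparent to a kink. One is to choose a coupling that preserves part of the Bogomol'nyi-Prasad-Sommerfield property [1]. The other uses the size of the kink, which can carry it across barriers that would stop a point particle [2].

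Kinks with power-law tails are well suited to the second way. Their mutual force was found in Ref. [3], and its coefficient in Refs. [4–6]. Bethuel and Smets [7] proved the corresponding law for parabolic fronts. Recent work concentrates on kink pairs and their collisions [8].

González, Bellorín, Guerrero, Jiménez and Marín [9] showed numerically that long-range kinks released at rest cross wide barriers and disordered zones. Their tunneling condition uses the energy of a rigid kink $K$ in the field $F$,
$$E_P(Z)=-\int F(x)K(x-Z)\,dx ,$$
and requires it to stay below its initial value along the path. The rigorous theories of forced kinks that we know [10] concern massive vacua and do not cover this case. In a massless vacuum each impurity grows its own power-law tail, and the tails do not superpose.

Here we include that effect. Section II defines the exact force. Section III proves that every damped kink released at rest tunnels if and only if this force is everywhere positive. Section IV computes the force of a remote impurity. Section V obtains the wide-barrier threshold, Eq. (21), and treats zero damping. Section VI deals with infinite disordered media. Sections VII and VIII give the discussion and conclusions.

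We borrow the ideas of pinned profiles [11], localized momentum [12] and weighted energies [13]. Blocking by static solutions is familiar for parabolic fronts [14], where it rests on a comparison principle in time. That principle is unavailable at weak damping.

## II. The models

### A. Long-range kinks in an external field

Consider
$$\phi_{tt}+b\phi_t-\phi_{xx}+U'(\phi)=F(x),\qquad b\ge0, \tag{1}$$
with $F$ bounded and uniformly continuous. The potential $U\ge0$ is smooth, even and positive on $(-v,v)$, and
$$U(v+u)=\tfrac12\kappa^2u^{2n}+O(u^{2n+1}),\qquad n\ge2 .$$
Both families of Ref. [9] are included. For $(\phi^2-1)^{2n}/8n$ one has $\kappa=2^{n-1}/\sqrt n$. For $(2/n)\sin^{2n}(\phi/2)$, shifted by $\pi$, one has $\kappa=2^{1-n}/\sqrt n$.

Put $\alpha=1/(n-1)$ and $\nu=n/(n-1)$. The odd kink $K$ has mass $M=\int K'^2$ and satisfies
$$K'=\sqrt{2U(K)}\simeq\alpha^\nu\kappa^{-\alpha}|x|^{-\nu}\qquad(|x|\to\infty). \tag{2}$$
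We write $K_Z=K(\cdot-Z)$. The letters $c,C$ denote positive constants.

### B. Pinned kinks

We first need a substitute for the missing spectral gap. The function $K'\int_0^xK'^{-2}$ solves $h''=U''(K)h$ and is positive and unbounded for $x>0$. Fix a large $R$ where its derivative is positive. Let $q=U''(K)-\epsilon_1$ on $[0,R]$ and $q=0$ beyond.

For small $\epsilon_1>0$, the solution of $h''=qh$, $h(0)=0$, $h'(0)=1$ is positive on $(0,R]$ and has $h'(R)>0$. Hence $cx\le h\le Cx$. The second solution $k=h\int_x^\infty h^{-2}$ obeys $c\le k\le C$ and $h'k-hk'=1$. Moreover,
$$\int_0^R(g'^2+qg^2)\ge c\int_0^R(g'^2+g^2)-Cg(0)^2. \tag{3}$$
Indeed, for $g(0)=0$ the left side equals $\int_0^R h^2[(g/h)']^2+g(R)^2h'(R)/h(R)$. This is positive definite, and compactness gives (3).

Since $U''(v+u)\ge cu^{2n-2}$ near $u=0$, there is a small $\delta>0$ such that
$$U'(\phi)-U'(\tilde\phi)\ge q(x)(\phi-\tilde\phi)+c(\phi-\tilde\phi)^{2n-1} \tag{4}$$
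whenever $x\ge0$ and $K(x)-\delta\le\tilde\phi\le\phi\le K(x)+\delta$. Let $\mathcal T_Z$ be the set of fields with $\phi(Z)=0$ and $\|\phi-K_Z\|_\infty\le\delta$.

**Lemma 1.** *Let $\phi,\tilde\phi\in\mathcal T_0$ be static solutions on $x>0$ with locally integrable sources $F,\tilde F$, and let $g=\phi-\tilde\phi$.*

*(a) If $|F-\tilde F|\le\epsilon+r(x)$, with $0\le\epsilon\le1$ and $r\ge0$, then*
$$|g(x)|\le C\epsilon^{1/(2n-1)}+Cx\|r\|_1,\qquad |g'(0)|\le C\epsilon^{1/(2n-1)}+C\|r\|_1 .$$

*(b) $\|g'\|_\infty\le C\|F-\tilde F\|_1$.*

*(c) If $\int_0^xk\,(F-\tilde F)\le0$ for all $x>0$, then $g'(0)\le0$.*

*Proof.* (a) Set
$$z=g-C\epsilon^{1/(2n-1)}k-\int_0^\infty h(\min(x,y))\,k(\max(x,y))\,r(y)\,dy .$$
Where $z>0$, Eq. (4) gives $z''\ge qz$, so $k^2(z/k)'$ is nondecreasing. As $z(0)\le0$, a positive value would force unbounded growth, whereas $z\le2\delta$. Thus $z\le0$, and the same argument applies to $-g$. The equation on $[0,1]$ then bounds $g'(0)$.

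(b) We have $g''=Qg-(F-\tilde F)$ with $Q\ge q$. Put $m=\|F-\tilde F\|_1$. Part (a) gives $|g'|\le Cm$ on $[0,R]$. Suppose $g'(x)>m$ at some $x>R$, where $Q\ge0$. If $g(x)\ge0$, then $g$ grows without bound, which is impossible. Otherwise $g<0$ on $[R,x]$, so $g'(x)\le g'(R)+m$. The same holds for $-g$.

(c) Use $(kg'-k'g)'=k(Q-q)g-k(F-\tilde F)$. If $g'(0)>0$, then $k^2(g/k)'\ge k(0)g'(0)$ for as long as $g\ge0$. This again makes $g$ unbounded. ∎

The symmetry $(x,\phi,F)\to(-x,-\phi,-F)$ gives the corresponding statements for $x<0$.

Let $\|F\|_\infty$ be small. By (4), $K\pm C\|F\|_\infty^{1/(2n-1)}k$ are ordered super- and subsolutions on the half-line. So for every $Z$ there is a *pinned kink* $\Phi_Z\in\mathcal T_Z$ solving the static equation for $x\ne Z$. By Lemma 1(a) it is unique, its slopes at $Z^\pm$ are close to $K'(0)>0$, and $Z$ is its only zero.

### C. The exact force

Define
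$$\mathcal F(Z)=\tfrac12\Phi_Z'(Z^-)^2-\tfrac12\Phi_Z'(Z^+)^2. \tag{5}$$
We write $\mathcal F[F]$ when the field must be named. Lemma 1(a) shows that $\mathcal F$ is bounded and continuous. Its zeros correspond to static kinks. Lemma 1(c) gives a comparison rule:
$$\int_I k(|x-Z|)(F-\tilde F)\,dx\le0\ \text{ for all intervals } I \text{ with endpoint } Z\ \Longrightarrow\ \mathcal F[F](Z)\ge\mathcal F[\tilde F](Z). \tag{6}$$
In particular, lowering $F$ cannot lower $\mathcal F$.

The stress $S=\frac12\Phi_Z'^2-U(\Phi_Z)$ obeys $S'=-F\Phi_Z'$ for $x\neq Z$. The force is the sum of $\mathcal F_-=S(Z^-)$ and $\mathcal F_+=-S(Z^+)$. Each depends only on the field on its own side, and each obeys (6).

Now let $F\in L^1$. Multiplying the static equation by $\Phi_Z\mp v$ in the tails shows that
$$E[\phi]=\int\left(\tfrac12\phi_t^2+\tfrac12\phi_x^2+U-F\phi\right)dx$$
is finite on $\Phi_Z$. Therefore $S(\pm\infty)=0$, and Lemma 1(b) yields
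$$\mathcal F(Z)=-\int F\Phi_Z'\,dx=-E_P'(Z)+O(\|F\|_1^2), \tag{7}$$
uniformly in $Z$. For an impurity of strength $F_0$ at distance $L$, the two terms are of order $F_0L^{-\nu}$ and $F_0^2$. The expansion parameter is thus $F_0L^\nu$.

Put $V(Z)=E[\Phi_Z]$. For $\phi=\Phi_Z+g\in\mathcal T_Z$ of finite energy, integration by parts and Eqs. (3) and (4) give
$$E[\phi]-V(Z)=\int\left[\tfrac12\phi_t^2+\tfrac12g_x^2+U(\Phi_Z+g)-U(\Phi_Z)-U'(\Phi_Z)g\right]\ge c\int(\phi_t^2+g_x^2). \tag{8}$$
So $\Phi_Z$ minimizes $E$ on $\mathcal T_Z$. Let $\chi$ be a smooth cutoff equal to 1 near 0. The trial field $\Phi_Z(x-\zeta\chi(x-Z))$ gives $V(Z+\zeta)\le V(Z)-\zeta\mathcal F(Z)+C\zeta^2$. Exchanging the two points, we find
$$V'=-\mathcal F. \tag{9}$$

## III. The exact tunneling condition

A kink *released at $Z_0$* is the solution of (1) with $\phi=\Phi_{Z_0}$ and $\phi_t=0$ at $t=0$. It equals $\Phi_{Z_0}$ for $|x-Z_0|>t$, so it always has a zero.

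### A. Integrity of the kink

An infinite medium can supply unlimited energy. We must therefore show that the kink does not break up.

**Lemma 2.** *Given a small $\delta_1>0$, there are constants $f_0,f_b>0$, with $f_0$ independent of $b$, such that the following holds. Assume either*

*(A) $b\ge0$ and $\|F\|_\infty+\|F\|_1\le f_0$, or*

*(B) $b>0$ and $\|F\|_\infty\le f_b$.*

*Then a released kink satisfies $\|\phi(t)-K_Z\|_\infty\le\delta_1$ for all $t\ge0$ and every zero $Z$ of $\phi(t)$.*

*Proof.* Let $w=\operatorname{sgn}(v^2-\phi^2)\sqrt{2U}$ and $\gamma=\phi_x-w(\phi)$. Equation (1) implies
$$\partial_t(\phi_t^2+\gamma^2)=2\partial_x(\phi_t\gamma)-2b\phi_t^2+2F\phi_t . \tag{10}$$
For the equation $\phi_x=w(\phi)$, the value $v$ attracts forward in $x$ and $-v$ attracts backward. Apply Gronwall's inequality on successive intervals of a fixed large length. It gives the conclusion as long as
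$$\sup_y\int_y^{y+1}(\phi_t^2+\gamma^2)\,dx\le\epsilon_0, \tag{11}$$
for a suitable $\epsilon_0\le\delta_1^2$. By continuity, it suffices to assume (11) and improve it.

In case (A), $\frac12\int(\phi_t^2+\gamma^2)=E-M+\int F\phi\le C\|F\|_1$, because $E\le V(Z_0)\le E[K_{Z_0}]$.

Before turning to case (B), we record a fact valid in both cases. On a time interval $[t,t+1]$ set
$$\omega(s)=2\sin^2\pi(s-t),\qquad\bar\phi=\int_t^{t+1}\omega\,\phi\,ds .$$
By (11), the zeros move by at most $C\delta_1$ during this interval. Hence, for any zero $X$ of $\bar\phi$, both $\bar\phi$ and $\phi(s)$ lie within $C\delta_1\le\delta$ of $K_X$.

In case (B), take $\mu$ small and $f_b=\mu^{\nu+1}$. For any $y$ define
$$\rho=e^{-\mu|x-y|},\qquad N(t)=\mu^{2\nu-1}+\int\rho\,(\phi_t^2+\gamma^2),\qquad D=\int_t^{t+1}\!\!\int\rho\,\phi_t^2 .$$
Equation (10) gives
$$\dot N\le-b\int\rho\,\phi_t^2+C\mu^2N. \tag{12}$$
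Multiply (1) by $\omega\rho g$, with $g=\phi-K_X$, and integrate:
$$\iint\omega\rho\,[g_x^2+g(U'(\phi)-U'(K_X))]=\iint[\omega\rho(\phi_t^2+Fg)+(\omega'-b\omega)\rho g\phi_t-\omega\rho_xgg_x].$$

The left side is at least $c\iint\omega\rho\,(g_x^2+\gamma^2+g^{2n})-CD$. In the tails this follows from (4) and $w'^2\le CU''$. For $|x-X|\le R$ it follows from (3), since $\rho=\rho(X)(1+O(\mu))$ there. The boundary term of (3) involves $g(s,X)=(\phi-\bar\phi)(s,X)$. It is absorbed by the trace inequality, valid for any $\theta>0$,
$$\int\omega\,g(s,X)^2ds\le\int_t^{t+1}\!\!\int_X^{X+1}(\theta\omega g_x^2+C_\theta\phi_t^2).$$

On the right side use $\omega'^2\le C\omega$ and Young's inequality in the forms
$$|(\omega'-b\omega)g\phi_t|\le\epsilon\mu^{-2}\phi_t^2+C_\epsilon\mu^2\omega g^2,\qquad\mu|gg_x|\le\theta g_x^2+C_\theta\mu^2g^2,$$
$$C_\epsilon\mu^2g^2+f_b|g|\le cg^{2n}+C_\epsilon'\mu^{2\nu}.$$
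For $\mu^2\le\epsilon$, these bounds and (12) give
$$N(t+1)\le2\int\omega N\,ds\le C\epsilon\mu^{-2}D+C_\epsilon\mu^{2\nu-1}.$$

If $N(t+1)>N(t)$, then (12) forces $D\le C\mu^2N(t+1)$. For a small fixed $\epsilon$ we conclude that
$$N(t+1)\le\max\{N(t),\,C\mu^{2\nu-1}\}.$$
The same multiplier applied to $\Phi_{Z_0}$, with $X=Z_0$, gives $N(0)\le C\mu^{2\nu-1}$. Thus $N\le C\mu^{2\nu-1}$ for all $t$ and $y$. This improves (11) when $\mu$ is small. ∎

We fix $\delta_1\ll\delta$ and call $F$ *admissible* if (A) or (B) holds. The zeros of $\phi(t)$ then lie within distance 1 of each other, and $Z(t)$ denotes any of them.

### B. Tunneling and trapping

**Result 1.** *Let $F$ be admissible and release a kink at $Z_0$.*

*(i) If $\int_{Z_0}^{Z_1}\mathcal F<0$, the kink never passes $Z_1$, in the sense that $\phi(t,Z_1)$ never changes sign.*

*(ii) If $b>0$ and $\mathcal F>0$ on $[Z_0,\infty)$, then $Z(t)\to+\infty$, and*
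$$Z(t)\ge Z_0-C+c\,t\min_{[Z_0,Z_0+t]}\mathcal F^{2n}. \tag{13}$$

*(iii) For $b>0$, every released kink travels to $+\infty$ if and only if $\mathcal F>0$ everywhere.*

*Proof.* For $F\in L^1$, energy dissipation and Eqs. (8) and (9) give
$$b\int_0^t\|\phi_t\|_2^2\,ds\le\int_{Z_0}^{Z(t)}\mathcal F \tag{14}$$
at every zero. This proves (i).

If $F\notin L^1$, cut it off at a large distance. As the cutoff is removed, the pinned kinks converge locally in $C^1$ on each side, by compactness and uniqueness. The forces converge boundedly, and the solutions converge locally by finite propagation speed. So (i) survives, and (14) holds for at least one zero.

For (ii), apply (i) to points just left of $Z_0$. It gives $\phi(t,Z_0)\le0$ for all $t$. The average $\bar\phi$ over $[j,j+1]$ therefore has a zero $X_j\in[Z_0,Z_0+j+1]$, and $\bar\phi\in\mathcal T_{X_j}$. On the whole line, $\bar\phi$ solves the static equation with source $F+r$, where
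$$r=\int\left[(\omega'-b\omega)\phi_t+\omega\,(U'(\bar\phi)-U'(\phi))\right]ds,\qquad\|r\|_2^2\le C\int_j^{j+1}\|\phi_t\|_2^2\,ds .$$

Its slope has no jump at $X_j$. Compare it with $\Phi_{X_j}$ by Lemma 1(a), using $|r|\le\epsilon+r^2/\epsilon$ and $\epsilon=\|r\|_2^{2-1/n}$. This gives $\mathcal F(X_j)\le C\|r\|_2^{1/n}$, a bound that is trivial if $\|r\|_2>1$. Summing with (14), we obtain
$$\sum_{j+1\le t}\mathcal F(X_j)^{2n}\le C\,(Z(t)-Z_0+3).$$
This is (13). If the series diverges, then $Z(t)\to\infty$. If it converges, then $\mathcal F(X_j)\to0$, which also forces $X_j\to\infty$.

For (iii), a kink released where $\mathcal F=0$ is static, and one released where $\mathcal F<0$ is blocked by (i). ∎

## IV. Long-range kink-impurity interaction

### A. Tails in a field-free region

Let a field $G$ of small amplitude vanish for $|x-Z|\le L$, with $L\to\infty$. Write $\Phi$ for its pinned kink and put $\eta=L^{-2\nu}$.

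The Keller-Osserman bound [15] states that if $|u|''\ge c|u|^{2n-1}$ on an interval of half-length $d$, then $|u|\le Cd^{-\alpha}$ at its center. Apply it to $v-|\Phi|$ and interpolate for the derivative. With $d=1+|x-Z|$ and $|x-Z|\le3L/4$, we get
$$\big|v-|\Phi|\big|\le Cd^{-\alpha},\qquad|\Phi'|\le Cd^{-\nu},\qquad|U'(\Phi)|\le Cd^{-\nu-1}. \tag{15}$$
The stress is constant on each side, so it is $O(\eta)$. Hence $\Phi'(Z^\pm)\to K'(0)$. Together with (15), this gives $\Phi'-K_Z'\to0$ uniformly in the region.

Now add a field $\eta B$, with $B$ bounded in $L^1\cap L^\infty$. By Lemma 1(b), the slope changes by $O(\eta)$, and the values at $Z\pm L/2$ change by $O(\eta L)$. By (15), the stress at those points changes by $O(\eta L^{-\nu})$. Integrating $S'$ from them to $Z$ gives, uniformly in $Z$,
$$\mathcal F[G+\eta B](Z)=\mathcal F[G](Z)-\eta\int BK_Z'\,dx+o(\eta). \tag{16}$$

### B. The force of a remote impurity

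Consider one side of the kink, with upper signs for the right side. Suppose that on this side $G\le0$ is supported within $o(L)$ of the point at distance $L$, and that
$$\kappa^\alpha L^\nu\int|G|\to\lambda\in(0,\infty).$$
Rescale by $y=|x-Z|/L$ and $u=(\kappa L)^\alpha(v\mp\Phi)$. Then
$$\mathcal F_\pm=\mp\frac{e+o(1)}{2\kappa^{2\alpha}L^{2\nu}},\qquad e=u'^2-u^{2n}\quad(0<y<1).$$

Lemma 1(b) bounds $u$ locally in $C^1$. Every subsequential limit satisfies $|u-(\alpha/y)^\alpha|\le Cy$ and
$$u''=nu^{2n-1}\mp\lambda\,\delta_{\rm D}(y-1),\qquad y>0,$$
where $\delta_{\rm D}$ is the Dirac delta. Introduce $p=u'+|u|^{n-1}u$. Away from $y=1$,
$$p'=n|u|^{n-1}p,\qquad u'^2-u^{2n}=p\,(p-2|u|^{n-1}u).$$

For $y>1$ we must have $p=0$, since all other solutions blow up at finite $y$. The jump condition then gives $p(1^-)=\pm\lambda$, and $p$ keeps this sign on $(0,1)$. As $y\to0$ we have $u'-u^n\to-\infty$. Hence $p(0^+)=0$, and $e$ is nonzero with sign $\mp$.

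With $z=|p|/\sqrt{|e|}$ we have $|u|^n=\sqrt{|e|}\,|1\pm z^2|/2z$. The equation for $p$ integrates to
$$|e|^{1/2\nu}=J_\pm(z(1^-))-J_\pm(z(0^+)),\qquad J_\pm(z)=\frac1n\int_0^z\left|\frac{2s}{1\pm s^2}\right|^{1/\nu}\frac{ds}{s}. \tag{17}$$
Since $z(0^+)=0$ and $z(1^-)=\lambda/\sqrt{|e|}$, this determines $e$ uniquely. We obtain the force law
$$\mathcal F_\pm=\frac{\Psi_\pm(\lambda)+o(1)}{2\kappa^{2\alpha}L^{2\nu}},\qquad\text{where}\quad\lambda=zJ_\pm(z)^\nu,\quad\Psi_\pm=J_\pm(z)^{2\nu},\quad z>0. \tag{18}$$

The functions $\Psi_\pm$ are increasing. For small $\lambda$ they behave as $2\alpha^\nu\lambda$, which by (2) is the first-order force. For large $\lambda$ they saturate:
$$\Psi_+(\infty)=\left[\tfrac1n\mathrm B\!\left(\tfrac12,\tfrac{n-1}{2n}\right)\right]^{2\nu},\qquad\Psi_-(\infty)=\left[\tfrac1n\mathrm B\!\left(\tfrac1{2n},\tfrac{n-1}{2n}\right)\right]^{2\nu}, \tag{19}$$
where $\mathrm B$ is Euler's beta function. These are exactly the kink-antikink and kink-kink coefficients of Refs. [4,5] at separation $L$.

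Finally, let $G$ have any shape and sign beyond distance $L(1-o(1))$. The Keller-Osserman bound still provides a limit $u$ on $(0,1)$. If $\mp e>0$, then (17) holds and gives $|e|\le\Psi_\pm(\infty)$. Thus
$$\mathcal F_\pm\le\frac{\Psi_\pm(\infty)+o(1)}{2\kappa^{2\alpha}L^{2\nu}}. \tag{20}$$
This upper bound and the monotonicity (6) extend (18) to $\lambda=\infty$.

## V. Tunneling through wide barriers

### A. The threshold

Take the barrier of Ref. [9],
$$F=-F_0\,\sigma(x+L_1)+F_m\,\sigma(x)-F_0\,\sigma(x-L_2).$$
The profile $\sigma\ge0$ is smooth, even, nonincreasing in $|x|$, exponentially decaying and of unit integral. An example is $\frac12\operatorname{sech}^2x$. We assume $\Lambda^{-1}\le L_1/L_2\le\Lambda$ for a fixed $\Lambda$. We also assume $0<F_0\le f_1$ and $0\le F_m\le f_1$, where the constant $f_1$ ensures (A).

Put $\Gamma(Z)=\int\sigma K_Z'$ and $\Gamma_*=\max\Gamma$, and define
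$$\boxed{F_c=\frac1{2\kappa^{2\alpha}\Gamma_*}\left[\frac{\Psi_-(\kappa^\alpha F_0L_1^\nu)}{L_1^{2\nu}}+\frac{\Psi_+(\kappa^\alpha F_0L_2^\nu)}{L_2^{2\nu}}\right].} \tag{21}$$

**Result 2.** *For each $\epsilon\in(0,1)$ there is an $L_0$, independent of $F_0$ and $b$, such that the following holds for $L_1,L_2\ge L_0$.*

*(i) If $F_m\le(1-\epsilon)F_c$, then $\mathcal F>0$ everywhere and $\mathcal F\ge cF_c$ on $[-L_1,L_2]$. For any $b>0$, every released kink travels to $+\infty$.*

*(ii) If $F_m\ge(1+\epsilon)F_c$, then $\mathcal F<0$ on a fixed interval around a maximum of $\Gamma$. For any $b\ge0$, a kink released inside this interval never passes its right end.*

*Proof.* By (6), it suffices to take $F_m=mF_c$ with $m=1\pm\epsilon$. Put $L=\frac12\min(L_1,L_2)$. Consider any sequence with $L\to\infty$ along which $L_1/L_2$ converges and $F_0L^\nu$ converges in $[0,\infty]$. We show that
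$$\mathcal F(Z)=F_c\,[\Gamma_*-m\Gamma(Z)+o(1)]\quad\text{for bounded }Z, \tag{22}$$
$$\mathcal F(Z)\ge cF_c\quad\text{for }|Z|\to\infty\text{ within }[-2L_1,2L_2], \tag{23}$$
and that $\mathcal F>0$ outside that interval. Result 1 then completes the proof.

*Weak impurities, $F_0L^\nu\to0$.* Here $F_c\Gamma_*\simeq F_0[K'(L_1)+K'(L_2)]$ and $\|F\|_1^2=o(F_c)$. Equation (7) reads
$$\mathcal F(Z)=F_0\Gamma(Z+L_1)+F_0\Gamma(Z-L_2)-F_m\Gamma(Z)+o(F_c).$$
Since $\Gamma\simeq K'$ at large distances, (22) and (23) follow.

*The remaining case, $F_0\ge cL^{-\nu}$.* Now $F_c$ is comparable to $\eta=L^{-2\nu}$. Write $F=G+\eta B$, where $G$ consists of the outer impurities cut off at distance $\sqrt L$ from their centers. Then $\eta B=F_m\sigma+o(\eta)$ in $L^1\cap L^\infty$. Equations (16) and (18) give (22).

Let $Z$ lie within $\theta L$ of an outer impurity, with $\theta\le2\Lambda$ fixed. Compare $G$ with that impurity alone, weakened to strength $a=c_1L^{-\nu}$. For small $c_1$, Eqs. (6) and (7) give
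$$\mathcal F[G](Z)\ge ca(\theta L)^{-\nu}-Ca^2\ge c'\theta^{-\nu}\eta ,$$
with $c'$ independent of $\theta$. Lemma 1(b) gives $|\mathcal F[F]-\mathcal F[G]|\le C\eta$. So (23) holds within $\theta L$ of the outer impurities once $\theta$ is small. In the rest of the interval, $\mathcal F[G]\ge c\eta$ and (16) applies. The correction there is $-F_m\Gamma(Z)+o(\eta)=o(\eta)$, which proves (23).

*The exterior, in both cases.* Let $Z<-2L_1$ and $\tilde F=-\frac12F_0\sigma(x+L_1)$. Note that $F_m/F_0\le CL^{-\nu}\to0$. Hence $F-\tilde F\le0$ for $x\le-L_1/2$. The integral in (6) over an interval reaching further right is at most $CF_m-cF_0<0$. Therefore $\mathcal F[F](Z)\ge\mathcal F[\tilde F](Z)$. Weakening $\tilde F$ to a small enough strength $a$ gives $\mathcal F[\tilde F](Z)\ge a\Gamma(Z+L_1)-Ca^2>0$. The region $Z>2L_2$ is treated in the same way. ∎

### B. The undamped kink

**Result 3.** *Let $b=0$, $\eta=L^{-2\nu}$ and $L\to\infty$. Let $F=G+\eta B$ satisfy (A), with $G=0$ on $[-L,L]$. Assume that $B\to B_0$ in $L^1\cap L^\infty$, and that $\mathcal F[G]/\eta$ tends to a constant $\Pi$ uniformly on bounded sets. For a kink released at $Z_0$, the position $Z(\tau/\sqrt\eta)$ converges, uniformly for bounded $\tau$, to the solution of*
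$$M\xi''=\Pi-\int B_0K_\xi'\,dx,\qquad\xi(0)=Z_0,\quad\xi'(0)=0. \tag{24}$$
*If $G=0$, the same holds for the bare initial data $(K_{Z_0},0)$.*

*Proof.* Work while $Z=Z(t)$ stays in a large fixed interval. Let $\Phi_Z$ be the pinned kink of $G$ alone, and let $g=\phi-\Phi_Z$. The field $\eta B$ contributes $O(\eta)$ to the energy. By energy conservation and (9), the integral in (8), formed with $G$, is therefore $O(\eta)$. In particular, $\|\phi_t\|_2+\|g_x\|_2\le C\sqrt\eta$ and $|g|\le C\sqrt{\eta|x-Z|}$.

Let $T_\pm=\frac12\phi_t^2+\frac12\phi_x^2\pm U$. Each differs from its value on $\Phi_Z$ by at most $|\Phi_Z'g_x|+|U'(\Phi_Z)g|$, plus a density with integral $O(\eta)$.

Take $A=x\chi(x/L)$, with $\chi=1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Define $Y=\int AT_+$ and $P=-\int A'\phi_t\phi_x$. Equation (1) gives
$$\dot Y=P+\eta\int AB\phi_t,\qquad\dot P=\int A''T_--\eta\int A'B\phi_x .$$
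Using (15), $\eta L\to0$ and the Cauchy-Schwarz inequality, we find
$$Y=MZ+o(1)+O(\sqrt{\eta L}),\qquad\eta\int AB\phi_t=O(\eta^{3/2}L)=o(\sqrt\eta),$$
$$\int A''T_-=\mathcal F[G](Z)+O(\eta L^{-1/2}),\qquad\int A'B\phi_x=\int B_0K_Z'+o(1).$$
The first relation uses dominated convergence, since $(1+|x|)^{1-2\nu}$ is integrable.

So in the time $\tau$, the pair $(Y/M,\,P/\sqrt\eta)$ satisfies the first-order form of (24) with errors $o(1)$. Gronwall's inequality gives the convergence. It also keeps $Z$ in the chosen interval. ∎

For $G=0$, this proves the condition of Ref. [9] for a field of any fixed integrable shape and small enough amplitude. If $E_P'(Z_0)<0$ and $E_P<E_P(Z_0)$ on $(Z_0,Z_1]$, the kink passes $Z_1$.

For the wide barrier with $F_0\ge cL^{-\nu}$ and $F_m\le(1-\epsilon)F_c$, the force in (24) is bounded below by a positive constant. The undamped kink then crosses the central hump and passes any fixed point once $L$ is large. With Result 2(ii), this shows that $F_c$ is also the threshold for crossing the hump at $b=0$.

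## VI. Propagation in infinite disordered media

Let $\sigma$ have compact support, fix $b>0$, and consider an admissible field
$$F=\sum_{j\in\mathbb Z}\left[-a_j\sigma(x-y_j)+\beta_j\sigma(x-z_j)\right],\qquad y_j<z_j<y_{j+1},$$
with $a_j\ge a_0>0$ and $\beta_j\ge0$. Suppose the distances $z_j-y_j$ and $y_{j+1}-z_j$ exceed $L_0$ and have ratio in $[\Lambda^{-1},\Lambda]$. Strengths and positions are otherwise arbitrary. Define
$$\beta_j^c=\frac1{2\kappa^{2\alpha}\Gamma_*}\left[\frac{\Psi_-(\infty)}{(z_j-y_j)^{2\nu}}+\frac{\Psi_+(\infty)}{(y_{j+1}-z_j)^{2\nu}}\right].$$

**Result 4.** *Given $\epsilon\in(0,1)$, let $L_0$ be large enough. If $\beta_j\le(1-\epsilon)\beta_j^c$ for all $j$, every released kink travels to $+\infty$. If the gaps $y_{j+1}-y_j$ are also bounded, then $\liminf Z(t)/t>0$. Conversely, a single barrier with $\beta_j\ge(1+\epsilon)\beta_j^c$ blocks the kinks released in an interval near $z_j$.*

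*Proof.* For $Z\in[y_j,y_{j+1}]$, let $\tilde F$ be block $j$ alone, with both outer strengths reduced to $a_0/2$. Move away from $Z$ in either direction. In $F-\tilde F$, each barrier is preceded by its own negative impurity, which contributes a strength of at least $a_0/4$. Since $\beta_i\le CL_0^{-2\nu}\ll a_0$, rule (6) applies.

For $\tilde F$, the ratio $F_c/\beta_j^c$ tends to 1 as $L_0\to\infty$. Result 2 therefore gives
$$\mathcal F(Z)\ge c\,(y_{j+1}-y_j)^{-2\nu},$$
and Result 1 gives the propagation and the speed.

For the converse, let $G$ be the medium without barrier $j$. Equations (6), (16) and (20) give $\mathcal F<0$ near a maximum of $\Gamma(\cdot-z_j)$. Result 1(i) applies. ∎

Unbounded gaps are allowed. If they are identically distributed with an exponential moment, the Borel-Cantelli lemma and (13) give $Z(t)\ge ct/(\ln t)^{4n\nu}$ for large $t$, almost surely.

## VII. Discussion

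In our normalization, the first-order condition of Ref. [9] for a wide barrier is
$$F_m\Gamma_*<F_0\,[K'(L_1)+K'(L_2)].$$
Equation (21) reduces to it when $F_0L^\nu\to0$. Outside that limit, the two differ in both directions.

*Tunneling can be easier.* At $z=1$ in (18), the rear impurity pushes harder than first order predicts by the factor $\frac12[(n-1)J_-(1)]^\nu$. Here $J_-(1)=\int_0^\infty(1+s^{2n})^{-1/2}ds>1$. For a symmetric barrier, the true threshold then exceeds the first-order one by more than a factor $(n-1)/4$.

*Tunneling can be harder.* At fixed $F_0$ and $F_m\to0$, the first-order condition allows widths of order $(F_0/F_m)^{(n-1)/n}$. The true maximal value of $L_1=L_2$ is
$$L_{\max}\simeq\left[\frac{\Psi_+(\infty)+\Psi_-(\infty)}{2\kappa^{2\alpha}\Gamma_*F_m}\right]^{(n-1)/2n}.$$
The exponent is halved and $F_0$ drops out. By (20), no admissible remote field can exert a larger force to leading order. For the $n=2$ sine-Gordon-like model,
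$$F_c\Gamma_*\simeq\frac{5\,\mathrm B(\frac12,\frac14)^4}{4L_1^4}\approx\frac{945}{L_1^4}.$$

The results have three limitations:

- The constants $f_0$, $f_b$ and $L_0$ depend on $n$ and have not been evaluated. We make no claim about the particular simulations of Ref. [9].
- Except in the last statement of Result 3, the kink starts in equilibrium with the medium. A bare kink placed near strong impurities also generates radiation.
- For $b=0$ and strong remote impurities, we follow the kink across the central hump but not through its later encounter with the far impurity.

## VIII. Conclusions

For any positive damping and any admissible field, all long-range kinks released at rest traverse the medium exactly when the force (5) is everywhere positive. For wide barriers this gives the explicit threshold (21), uniformly in the strength of the outer impurities. The threshold contains the earlier condition as its weak-field limit and saturates at the kink-kink and kink-antikink forces. Applied block by block, it decides propagation through infinite disordered arrays.
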